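\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title[On the number of components of a typical chaotic section]{On the number of components of a typical chaotic section of a 3-periodic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the known examples of chaotic regimes in Novikov's problem, a typical plane section has either one component or infinitely many. We show that this dichotomy always holds for connected 3-periodic surfaces of genus three with a minimal foliation, and that it fails completely in higher genus. For every $k\geqslant1$ and every totally irrational plane direction, we construct an even trigonometric polynomial whose zero set is a connected surface with a minimal foliation that meets almost every plane of that direction in exactly $k$ curves. For almost every direction we also realize $k=\infty$.
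\end{abstract}

\maketitle

\section{Introduction}

In the semiclassical theory of a metal in a uniform magnetic field $H$, an electron's quasimomentum moves along the intersection of a 3-periodic Fermi surface with a plane orthogonal to $H$. S.P.~Novikov \cite{nov} asked what the unbounded components of such sections look like. By results of A.~Zorich \cite{zor} and I.~Dynnikov \cite{d93}, in the generic case they are absent or are confined to straight strips. Dynnikov \cite{d97} found that there is also a chaotic case, in which the foliation cut by the planes on the compact surface $M\subset\mathbb T^3$ has a minimal component of genus at least three.

A basic question about a chaotic regime is how many curves a typical plane contains. It is a question about topological ends: the number of curves bounding a region of the plane is the number of its ends, and the regions are modelled by leaves of foliated 2-complexes \cite{bf,d08}.

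Two answers have been observed. A.~Skripchenko \cite{s} gave examples in which a typical section is a single curve. Dynnikov and Skripchenko \cite{ds1} traced this to self-similarity and constructed a complex of thin type with two-ended typical leaves. In \cite{ds2} they obtained a centrally symmetric surface whose chaotic sections have infinitely many components. Both papers associate one-ended leaves with a single curve, and two-ended leaves with infinitely many. The intermediate values remained open: the survey of Dynnikov, A.~Maltsev, and Novikov \cite{dmn} records that no example with exactly two curves in a typical plane was known.

Of course, $k$ copies of a surface placed side by side give $k$ curves. So the question concerns surfaces that are connected in $\R^3$ and whose foliation is minimal. For such surfaces we prove two results.
\begin{description}
\item[Genus three] a typical section has one component or infinitely many (Theorem~\ref{rigid}). In particular, two is impossible. The reason is a hidden symmetry of a lattice model of the section, which exchanges a planar graph with its dual.
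\item[Higher genus] every finite number occurs, and it does so for \emph{every} totally irrational $H$ (Theorem~\ref{flexible}). The surface can be taken real analytic and centrally symmetric, as a Fermi surface should be. Infinitely many curves occur for almost every $H$.
\end{description}
Thus the list of possible numbers is $1,2,3,\ldots,\infty$, and no arithmetic condition on a totally irrational $H$ excludes any finite one. We do not determine the least genus needed for $k$ curves. We show that it lies between $k/2$ and $160k^2+1$.

The lattice model comes from a pair of partial rotations of a circle, the setting in which G.~Levitt \cite{lev} discovered the thin type. Our examples are limits of surfaces made of parallel tori and thin tubes, as in Dynnikov's description of the integrable case. Passing to such a limit very fast is the familiar method of D.~Anosov and A.~Katok \cite{ak}; compare also E.~Sataev's flows with a prescribed number of ergodic measures \cite{sat}. The new ingredient is a surgery that turns all curves through a right angle and gives back all the tubes it has used, so that it can be repeated forever on a surface of fixed genus.

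Section~\ref{prelim} fixes terminology and bounds the number of curves by the genus. Section~\ref{three} deals with genus three, and Section~\ref{examples} contains the construction.

\section{Preliminaries}\label{prelim}

\subsection{Sections and regions}
Throughout, $H\in\R^3$ is \emph{totally irrational}, that is, its coordinates are independent over $\mathbb Q$. We put
$$\Lambda=\Z^3,\qquad a(z)=\langle H,z\rangle,\qquad \Pi_t=a^{-1}(t),$$
and call $a(z)$ the \emph{height} of $z$. Let $M\subset\mathbb T^3=\R^3/\Lambda$ be a smooth closed connected null-homologous surface of genus $g$. A hat denotes the preimage in $\R^3$.

\begin{definition}
The pair $(M,H)$ is \emph{minimal} if the zeros of $da|_M$ are non-degenerate and every non-singular leaf of the foliation $da|_M=0$ is dense in $M$.
\end{definition}

In this case the singularities are $2g-2$ saddles. For $t$ outside a countable set, $\widehat M\cap\Pi_t$ is a disjoint union of properly embedded lines, which we call \emph{curves}. They cut $\Pi_t$ into simply connected \emph{regions}. The regions and the curves are the vertices and the edges of a tree, the \emph{adjacency tree}.

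The number of curves is a measurable function of $t$ invariant under the dense group $a(\Lambda)$. Hence it is almost everywhere equal to a constant, which we denote by $\nu(M,H)$.

\subsection{An upper bound}
The first part of the following argument is of the kind used by R.~Burton and M.~Keane in percolation theory \cite{bk}.

\begin{proposition}\label{bound}
Let $(M,H)$ be minimal and $\nu=\nu(M,H)$ finite. Then the adjacency tree is a path for almost all $t$, and $\nu\leqslant2g$.
\end{proposition}

\begin{proof}
Suppose that, for a set of $t$ of positive measure, some region contains a tripod with feet on three distinct curves. On a smaller set of positive measure the tripod lies in a fixed ball. By the ergodic theorem almost every plane then contains infinitely many disjoint such tripods. Two of them join the same three curves. Together with these curves and the point at infinity they form a graph in the sphere with a $K_{3,3}$ minor, which is impossible.

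So the tree is a path. The distance from a curve to the nearer end of the path defines a measurable function on $M$ that is constant on leaves and takes $\lceil\nu/2\rceil$ values on sets of positive measure. By Katok's theorem \cite{kat}, a minimal oriented foliation on a closed oriented surface of genus $g$ has, up to scale, at most $g$ non-atomic ergodic transverse measures.
\end{proof}

\section{Surfaces of genus three}\label{three}

\begin{theorem}\label{rigid}
Let $(M,H)$ be minimal, with $M$ of genus three and $\widehat M$ connected. Then $\nu(M,H)$ equals $1$ or $\infty$.
\end{theorem}

We first prove the corresponding statement for certain subgraphs of the square lattice. Then we reduce a wider class of graphs to these. Finally, we obtain a graph of that class by cutting one side of $M$ along discs.

\subsection{Two partial rotations}
Let $1,\alpha,\beta$ be independent over $\mathbb Q$, and let $I,J$ be open arcs of $\R/\Z$. For $\varphi\in\R/\Z$ define a graph $G_\varphi$ with vertex set $\Z^2$ as follows. The vertex $(m,n)$ is joined to $(m+1,n)$ if $\varphi+m\alpha+n\beta\in I$, and to $(m,n+1)$ if $\varphi+m\alpha+n\beta\in J$.

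\begin{proposition}\label{square}
If almost every $G_\varphi$ is a disjoint union of finitely many infinite trees, then almost every $G_\varphi$ is connected.
\end{proposition}

\begin{proof}
The part of $G_\varphi$ in an $n\times n$ square is a forest each of whose components meets the boundary. So it has $n^2-O(n)$ edges, whence $|I|+|J|=1$. Write $I=(i,i+w)$ and $J=(j,j+1-w)$, and put $c=i+j$. Apart from endpoints, we have
$$x\in I\iff c-x\notin J,\qquad x\in J\iff c-x\notin I.$$
Let $G_\varphi^*$ be the graph formed by the edges of the dual lattice that do not cross $G_\varphi$. The point reflection $(x,y)\mapsto(\frac12-x,\frac12-y)$ takes the horizontal (vertical) edge starting at $(m,n)$ to the dual of the vertical (horizontal) edge starting at $(-m,-n)$. Hence, for almost all $\varphi$, it takes
\begin{equation}\label{duality}
(G_\varphi,\,G_\varphi^*)\quad\text{to}\quad(G_{c-\varphi}^*,\,G_{c-\varphi}).
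\end{equation}

The curves separating $G_\varphi$ from $G_\varphi^*$ cut the plane into regions, one for each component of either graph. By \eqref{duality} their adjacency tree is finite, so it has terminal vertices. Let $A$ be the set of $\varphi$ for which the component of the origin in $G_\varphi$ is terminal. Using \eqref{duality} again, we see that $|A|>0$.

Up to null sets, $A$ is invariant under the rotation by $\alpha$ on $I$ and the rotation by $\beta$ on $J$. So the continuous periodic function
$$u(x)=\int_0^x\bigl(1_A(s)-|A|\bigr)\,ds$$
satisfies $u(x+\alpha)-u(x)=\alpha'$ on $I$ and $u(x+\beta)-u(x)=\beta'$ on $J$, for some constants $\alpha',\beta'$. Therefore
$$u(\varphi+m\alpha+n\beta)-m\alpha'-n\beta'$$
is constant on each component of $G_\varphi$, and takes finitely many values on $\Z^2$. Since $u$ is bounded, $\alpha'=\beta'=0$. Then $u$ takes finitely many values on a dense set. Hence it is constant, and $|A|=1$.

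Thus all components of $G_\varphi$ are terminal, and by \eqref{duality} so are all components of $G_\varphi^*$. The adjacency tree is a single edge.
\end{proof}

\subsection{Families of forests}
The next definition describes the $\Lambda$-cover of a union of bands whose support may contain circles as well as intervals.

\begin{definition}
\emph{A family} is a non-empty graph $\Gamma$ with an action of $\Lambda$ having finitely many orbits of vertices and edges, in which every vertex or edge $s$ has a non-empty open interval $I(s)\subset\R$, its \emph{lifetime}. We require the following.
\begin{enumerate}
\item $I(n\cdot s)=I(s)+a(n)$ for $n\in\Lambda$.
\item The lifetime of an edge is bounded and lies in the lifetimes of its ends.
\item A vertex either has a bounded lifetime, and is then called \emph{mortal}, or has lifetime $\R$ and an infinite cyclic stabilizer.
\end{enumerate}
By $\Gamma_t$ we denote the subgraph formed by all $s$ with $t\in I(s)$. The \emph{complexity} of $\Gamma$ is the number of orbits of edges minus the number of orbits of mortal vertices. An edge whose ends lie in the same orbit is called a \emph{loop}.
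\end{definition}

\begin{proposition}\label{family}
Let $\Gamma$ be a connected family of complexity two such that almost every $\Gamma_t$ is a disjoint union of finitely many infinite trees. Then almost every $\Gamma_t$ is connected.
\end{proposition}

\begin{proof}
First note that a family, connected or not, in which $\Gamma_t$ has finitely many components has complexity at least two. Indeed, consider a component of $\Gamma/\Lambda$ of complexity $c$. The stabilizer of a component of $\Gamma$ over it is generated by $c+1$ elements. The vertices of one orbit that are alive at $t$ are parametrized by the points of $\Lambda$ in a slab parallel to $\Pi_0$. These points cannot be covered by finitely many cosets of a subgroup of rank less than three. So $c\geqslant2$.

We describe two moves. Each of them keeps $\Gamma$ connected, does not increase the complexity, and, for almost all $t$, turns $\Gamma_t$ into a union of the same number of infinite trees. By the preceding paragraph, a move can never produce an edge with empty lifetime, since deleting that edge would lower the complexity. Everything is done equivariantly.

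\emph{Move 1: removing a vertex $v$ that has no loops.} Order the edges at $v$ by the upper ends of their lifetimes, breaking ties by a fixed order on the orbits. For every edge $e$ at $v$ other than the last one, if there is a last one, let $e^+$ be the edge after $e$ whose lifetime has the smallest lower end. If there are several, take the last of them. Delete $v$ and its edges. For each $e$ join the far ends of $e$ and $e^+$ by an edge with lifetime $I(e)\cap I(e^+)$.

If $e$ is alive at $t$, then $e^+$ is alive at $t$ unless $e$ is the last living edge at $v$. So the star of $v$ in $\Gamma_t$ is replaced by a tree on its neighbors. The number of orbits of edges drops by one if $v$ is mortal, and is unchanged otherwise.

\emph{Move 2: removing a mortal vertex $v$ that meets two or three orbits of edges.} Say that an orbit \emph{reaches} an end of $I(v)$ if it contains an edge at $v$ whose lifetime has that end. Suppose that fewer than two orbits reach the upper end. Lower this end, restricting the lifetimes of edges accordingly, until a second orbit reaches it. The vertices that disappear from $\Gamma_t$ meet edges of only one orbit, and they form finite dangling paths. Do the same at the lower end.

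Now each end is reached by at least two of at most three orbits. So the orbit of some edge $e$ at $v$ reaches both ends. Contract the edges of this orbit. If $e$ is not a loop, then $I(e)=I(v)$, and $v$ is absorbed by the other end of $e$. If $e$ joins $v$ to $n\cdot v$, then $I(e)=I(v)\cap I(n\cdot v)$. In this case the chain through the vertices $(mn)\cdot v$, $m\in\Z$, meets every $\Gamma_t$ in a non-empty finite path, and it becomes a vertex with lifetime $\R$. In both cases we lose one orbit of edges and one orbit of mortal vertices.

Suppose there are $m\geqslant1$ orbits of mortal vertices, and hence $m+2$ orbits of edges. A vertex meeting a single orbit of edges has no loop, since otherwise $\Gamma/\Lambda$ would have only one edge. So, if neither move applies to a mortal vertex, then each mortal vertex has a loop and meets at least four orbits of edges. Counting incidences gives $4m\leqslant2(m+2)-m$. Then $m=1$ and there are only three orbits of edges, a contradiction.

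We can therefore remove all mortal vertices, and two orbits of edges remain. If there is more than one orbit of vertices, then some vertex has no loop and Move~1 applies. We end with one orbit of vertices, with stabilizer $\Z n_0$, and two orbits of edges, joining $v$ to $n_1\cdot v$ and to $n_2\cdot v$. Since $\Gamma$ is connected, $n_0,n_1,n_2$ form a basis of $\Lambda$. The lifetimes of the edges have length at most $|a(n_0)|$, because $\Gamma_t$ has no double edges. After heights are divided by $|a(n_0)|$, the graphs $\Gamma_t$ become those of Proposition~\ref{square}.
\end{proof}

\subsection{Finalizing the proof of Theorem \ref{rigid}}
Assume that $\nu(M,H)$ is finite. The adjacency tree then has a terminal vertex. So, for the closure $N$ of one of the two sides of $M$ and for a set of $t$ of positive measure, $\widehat N\cap\Pi_t$ contains a region bounded by a single curve. We call such a region a \emph{half-plane}.

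A \emph{chord} is a properly embedded arc in some $\widehat N\cap\Pi_t$, or its projection to $N$. A \emph{wall} is a disc in $N$ swept out by a family of chords parametrized by height. A chord in a half-plane cuts off a compact disc, its \emph{pocket}.

Just above or just below each of the four saddles, the sections of $N$ have a narrow neck. The chords across the neck form a small wall that shrinks to the saddle. These four walls are disjoint. The boundary of a half-plane is dense in $M$, so each wall contains chords lying in half-planes. Terminate each wall at such a chord, choosing the four heights to be non-singular and distinct modulo $a(\Lambda)$.

The pocket of a terminal chord contains finitely many other chords of the walls, each with a smaller pocket. Around each of these chords remove a small interval of heights from its wall, taking a strictly larger interval whenever one pocket lies inside another. We obtain finitely many disjoint walls. Each end of a wall is now either a saddle or a chord whose pocket meets no other chord of a wall. At an end of the second kind, extend the wall by a very small height, letting its chords sweep the pocket and shrink to a point of $M$.

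The walls have become disjoint properly embedded discs. Cut $N$ along them and call the result $N'$. The foliation on $\partial N'$ has no saddles. Its only singularities are centers, at the points where pockets vanish. So $\partial N'$ consists of spheres and of tori without singularities.

None of these tori carries an irrational winding. Otherwise its lifts would be separating surfaces in $\widehat N$, lying within bounded distance of a periodic family of parallel rational planes. Every region of $\Pi_t\setminus\widehat N$ would then lie in a strip. Since $\Pi_t\setminus\widehat N$ is relatively dense in $\Pi_t$, there would be infinitely many regions.

Hence all leaves on $\partial N'$ are closed. The pieces into which the walls cut the regions are simply connected, so they are discs. By Reeb stability, $N'$ is a union of balls and solid tori foliated by discs.

Let $\Gamma$ be the graph dual to the decomposition of $\widehat N$ by the lifted walls, and let the lifetime of a vertex or edge be the interior of its range of heights. This is a family whose mortal vertices are the balls. It is connected because $\widehat M$ is connected. Its complexity is the number of walls minus the number of balls, which is $-\chi(N)=-\chi(M)/2=2$. For almost all $t$, the graph $\Gamma_t$ has one infinite tree for each region of $\widehat N\cap\Pi_t$.

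By Proposition~\ref{family} there is only one such region. For a set of $t$ of positive measure it is a half-plane, so $\nu(M,H)=1$. \qed

\section{Surfaces with a prescribed number of curves}\label{examples}

\begin{theorem}\label{flexible}
Let $H$ be totally irrational and let $k\geqslant1$ be an integer. There is an even trigonometric polynomial on $\mathbb T^3$ whose zero set is a regular surface $M$ of genus $160k^2+1$ such that $\widehat M$ is connected, $(M,H)$ is minimal, and $\nu(M,H)=k$.

For almost every $H$ there is also such a surface of genus $161$ with $\nu(M,H)=\infty$.
\end{theorem}

The sections will be limits of systems of parallel lines, grouped in bundles of $k$. At each stage a very sparse set of reconnections folds the bundles into new ones. Neighboring bundles merge with a definite probability, while the $k$ lines of a bundle stay distinct with probability close to one. On the short arcs where the reconnections take place, a new line visits old lines of every kind, and this makes the limit minimal.

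\subsection{A self-dual system of curves}
The \emph{grid} is the set $\{\cos\pi Y+\cos\pi X=0\}$ in the plane with coordinates $(Y,X)$. Its \emph{crossings} are the points $(i,p)\in\Z^2$ with $i+p$ odd. Each unit square contains one \emph{edge}, a diagonal, which we name by its midpoint $(y,x)\in(\Z+\frac12)^2$. The edges with a given $y$ form the \emph{line} $y$. We call the second coordinate the \emph{position}.

For a set $F$ of crossings, let $\mathcal C(F)$ be the system of disjoint curves obtained by smoothing the grid as follows. At a crossing in $F$ we join the edges with equal $x$. At any other crossing we join the edges with equal $y$. Thus $\mathcal C(\varnothing)$ consists of the lines.

\begin{definition}
\emph{A net} is an integer-valued function $P$ on crossings such that, for every crossing $(i',i)$, the point $(i,P(i',i))$ is a crossing and
$$P(i',i)<P(i'+1,i\pm1).$$
We call $(i,P(i',i))$ the \emph{mark} of $(i',i)$.
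\end{definition}

The line $y$ contains one mark for each $i'\in\Z$, and these come in the order of $i'$. The arc between two consecutive marks corresponds to the edge $(y',y)$ joining the crossings whose marks they are. Let $\rho_P$ send every edge of this arc to $(y',y)$.

\begin{lemma}\label{selfdual}
Let $F'$ be a set of crossings, and let $F$ be the set of marks of the crossings not in $F'$. Then $\rho_P$ induces a bijection between the curves of $\mathcal C(F)$ and those of $\mathcal C(F')$. Consecutive edges of a curve go to equal or consecutive edges.
\end{lemma}

\begin{proof}
Four arcs meet at the mark of $(i',i)$, namely those corresponding to $(y',y)=(i'\pm\frac12,i\pm\frac12)$. If $(i',i)\notin F'$, then $\mathcal C(F)$ joins the arcs with equal $y'$. Otherwise it joins those with equal $y$. This is the rule defining $\mathcal C(F')$.
\end{proof}

\subsection{Levels}
Fix $k$, put $T=4k$ and $r=20$, and rescale $H$ so that $|H_3|=1$. Let $G$ be the group of maps $z\mapsto\pm z+n$ with $n\in\Lambda$. We use a separate copy of the grid for each \emph{level} $j\geqslant0$. Level $j$ carries the following data.

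First, it has a surjective homomorphism $(\ell_j,\ell_{j-1})\colon\Lambda\to\Z^2$. Let $v_j$ generate its kernel, with $a(v_j)=-\varepsilon_j<0$. The group $G$ acts on the product of the grid with $\R$ by
$$n\cdot(Y,X,t)=\bigl(Y+T\ell_j(n),\,X+T\ell_{j-1}(n),\,t+a(n)\bigr)$$
and $(Y,X,t)\mapsto(-Y,-X,-t)$. The centers of the resulting point reflections of the plane lie in $2k\Z^2$. So the stabilizer of every crossing is $\Z v_j$.

Second, it has a \emph{skeleton}. This is a $G$-invariant set $B_j$ of pairs $(c,b)$, with $c$ a crossing and $b\in\R$, that has exactly $r$ points over each $c$ modulo $\varepsilon_j$. A \emph{step} over $c$ is an open interval between consecutive points of $B_j$ over $c$.

Third, it has a number $\eta_j>0$ less than a third of the length of every step.

At level $0$ we take $\ell_0(n)=n_1$, $\ell_{-1}(n)=n_2$, and any such $B_0$ and $\eta_0$. Then $\varepsilon_0=1$.

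\subsection{The inductive step}\label{step}
To pass from level $j$ to level $j+1$ we choose four parameters in this order: a small $\theta\in(0,\eta_j/2)$, a large $R\geqslant T$, a large integer $q$, and a small $\sigma>0$. Each of them will be subject to finitely many conditions, which depend only on earlier choices.

Let $e,v_j$ be a basis of $\ker\ell_j$ with $\ell_{j-1}(e)=1$. Since $a(e)/\varepsilon_j$ is irrational, we can choose $R$ so that for every $(X,t)\in\R^2$ there is $n$ with
\begin{equation}\label{dense}
n\in\ker\ell_j,\qquad|T\ell_{j-1}(n)-X|<R/2,\qquad|a(n)-t|<\theta.
\end{equation}

Continued fractions provide coprime integers $p_0,q$, with $q$ arbitrarily large, such that
$$0<\lambda<1/q,\qquad\text{where }\lambda=p_0+q\,a(e)/\varepsilon_j.$$
Put $\ell_{j+1}(e)=p_0$ and $\ell_{j+1}(v_j)=q$, and extend $\ell_{j+1}$ to a homomorphism $\Lambda\to\Z$. Then $(\ell_{j+1},\ell_j)$ is surjective, and
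\begin{equation}\label{ell}
\ell_{j+1}=\lambda\ell_{j-1}+\mu\ell_j-\kappa a,\qquad\kappa=q/\varepsilon_j,
\end{equation}
for some real $\mu$. Adding a multiple of $\ell_j$ to $\ell_{j+1}$, we arrange that $|\mu|\leqslant1/2$. The new kernel is generated by $qe-p_0v_j$, so $\varepsilon_{j+1}=\lambda\varepsilon_j$.

We group the crossings $(i',i)$ of level $j+1$ into \emph{diamonds}
$$\Delta_{l,m}=\{|i'-kl|+|i-km|<k\},\qquad l,m\in\Z,\quad l+m\text{ odd}.$$
The closures of these rhombi tile the plane, and by parity no crossing lies on their boundaries. The group $G$ permutes the diamonds, with stabilizers $\Z v_{j+1}$. The \emph{ideal position} of $\Delta_{l,m}$ at height $t$ is
$$\xi_{l,m}(t)=\frac k\lambda\,(l-\mu m+4\kappa t).$$
By \eqref{ell}, it transforms under $G$ as a position of level $j$ does.

For each diamond choose, $G$-equivariantly, a partition of $\R$ into intervals of length $\varepsilon_{j+1}/r$. Let $[t]$ denote the midpoint of the interval containing $t$. For $c=(i',i)\in\Delta_{l,m}$ put $d=i'-kl$ and
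$$X_c(t)=\xi_{l,m}\bigl([t+\sigma d]\bigr)+3Rd.$$
Let $B_{j+1}$ consist of the jumps of the functions $X_c$, and put $\eta_{j+1}=\sigma/3$. The function $X_c$ is constant on every step over $c$.

\begin{lemma}\label{matching}
There is a $G$-equivariant bijection $\beta_j$ from the set of steps of level $j+1$ to $B_j$ with the following property. A step $S$ over $c=(i',i)$ goes to a point $((i,p),b)$ such that $|p-X_c(S)|<R$ and $b$ is within $\theta$ of the midpoint of $S$.
\end{lemma}

\begin{proof}
The group $G$ acts freely on both sets, and it acts in the same way on the index $i$ in both. For a fixed $i$, each set consists of $rT/2$ orbits of $\ker\ell_j$. Hence the two sets have equally many orbits of the stabilizer of $i$. For one $i$ from each $G$-orbit, match these orbits arbitrarily. For one step from each orbit, use \eqref{dense} to choose its image in the matched orbit. Then extend by equivariance.
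\end{proof}

\subsection{Passing to the limit}
Suppose that all levels have been constructed.

\begin{lemma}\label{windows}
One can assign, $G$-equivariantly, a non-empty open interval $W(c,b)$ to each $(c,b)\in B_j$, for all $j\geqslant0$, so that the following hold.
\begin{enumerate}
\item Both ends of $W(c,b)$ are within $\eta_j$ of $b$.
\item If $S=(b_1,b_2)$ is a step of level $j+1$ over $c$, then $W(\beta_j(S))$ is the open interval between $W(c,b_1)$ and $W(c,b_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivariant choices of left and right ends at level $j$ that satisfy (1), with no condition on their order, form a compact set $K_j$. Rule (2) defines a continuous map $K_{j+1}\to K_j$, because $\theta+\varepsilon_{j+1}/(2r)+\eta_{j+1}<\eta_j$ for large $q$ and small $\sigma$. Take a point of the inverse limit. By (2), each interval of level $j$ has length at least $\varepsilon_{j+1}/r-2\eta_{j+1}>0$.
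\end{proof}

We call these intervals \emph{windows}. Let $F_j(t)$ be the set of crossings $c$ of level $j$ such that $t$ lies in a window over $c$ or is its left end.

For a crossing $c$ of level $j+1$ and any $t$, there is a unique step $S=(b_1,b_2)$ over $c$ with $\inf W(c,b_1)\leqslant t<\inf W(c,b_2)$. Let $P_t(c)$ be the position of $\beta_j(S)$. By construction, $F_j(t)$ is the set of marks, with respect to $P_t$, of the crossings not in $F_{j+1}(t)$.

\begin{lemma}\label{net}
For large $q$ and small $\sigma$, every $P_t$ is a net in which consecutive marks on a line are more than $R$ apart. For $c\in\Delta_{l,m}$ we have
\begin{equation}\label{error}
|P_t(c)-\xi_{l,m}(t)|\leqslant\frac{kq}8<\frac k{8\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|P_t(c)-X_c(t_c)|<R$ for some $t_c$ with $|t_c-t|<\sigma/2$. So the left side of \eqref{error} is at most
$$\frac{4k\kappa}\lambda\Bigl(\frac{\varepsilon_{j+1}}{2r}+k\sigma\Bigr)+3kR
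=\frac{kq}{10}+\frac{4k^2\kappa\sigma}\lambda+3kR,$$
which gives \eqref{error}.

Let $c=(i',i)\in\Delta_{l,m}$ and $c^+=(i'+1,i\pm1)$. If $c^+\in\Delta_{l,m}$, then $t_{c^+}+\sigma(d+1)>t_c+\sigma d$. Hence $X_{c^+}(t_{c^+})\geqslant X_c(t_c)+3R$, and so $P_t(c^+)>P_t(c)+R$. Otherwise $c^+\in\Delta_{l+1,m\pm1}$. The ideal positions then differ by $k(1\mp\mu)/\lambda\geqslant k/(2\lambda)$, and $P_t(c^+)-P_t(c)\geqslant k/(4\lambda)>R$.
\end{proof}

By Lemma~\ref{selfdual}, the curves of all the systems $\mathcal C(F_j(t))$, $j\geqslant0$, are in $\Lambda$-equivariant bijection. For an edge $E$ of level at most $j$, let $E_j(t)$ be its image at level $j$ under the maps $\rho_{P_t}$.

Call an edge \emph{$j$-small} if its level is at most $j$ and its coordinates are at most $j+k$ in absolute value. There is an integer $N_j$ with the following property. For every $j$-small $E$, the interval $[0,1]$ splits into at most $N_j$ intervals on which $E_j(t)$ is constant, and all these edges lie in the box
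$$Q_j=[-N_j,N_j]^2.$$
It is essential that \emph{$N_j$ can be chosen before level $j+1$ is constructed}. Indeed, for a crossing $c$ of level at most $j$, the function $t\mapsto P_t(c)$ on $[0,1]$ comes from a finite list of steps. Later choices only move its jumps within the bounds of Lemma~\ref{windows}(1). We require that $\theta<1/((j+1)N_j)$.

\begin{lemma}\label{minimal}
Let $\gamma$ be a curve of $\mathcal C(F_0(t))$, $E$ an edge of level $0$, and $J\subset[0,1]$ an open interval. There is $n\in\Lambda$ such that $t+a(n)\in J$ and $n\cdot\gamma$ contains $E$.
\end{lemma}

\begin{proof}
Take $j$ so large that $E$ is $j$-small and $2/(j+1)<|J|$. Then $E_j$ has a constant value $E'$ on an interval $J'\subset J$ of length greater than $2\theta$.

The image of $\gamma$ at level $j+1$ contains a whole arc between consecutive marks, hence $T$ consecutive edges of a line. So its image at level $j$ contains arcs of length greater than $R$ on $T$ consecutive lines. Some element of $\Lambda$ moves one of these lines to the line of $E'$. By \eqref{dense}, we can correct it to an element $n$ such that the translated arc contains $E'$ and $t+a(n)\in J'$. Then $n\cdot\gamma$ contains $E$.
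\end{proof}

\subsection{Counting the curves}
Call $t\in[0,1]$ \emph{$j$-good} if, for each diamond $\Delta_{l,m}$ of level $j+1$ with $|m|\leqslant N_j+1$, the positions of its marks are all greater than $N_j$ or all less than $-N_j$. We then say that the diamond lies to the right or to the left. For such $t$ the box $Q_j$ contains no marks, and hence no point of $F_j(t)$.

\begin{lemma}\label{good}
The set of $t\in[0,1]$ that are not $j$-good has arbitrarily small measure if $q$ is large and then $\sigma$ is small.
\end{lemma}

\begin{proof}
Once $q$ is fixed, \eqref{error} shows that only finitely many diamonds can violate the condition. Discard those $t$ that lie within $k\sigma$ of a point of the partition chosen for one of these diamonds. The discarded measure tends to zero with $\sigma$.

For the remaining $t$, the positions of the marks of each such diamond are within $6kR$ of one another. So a violation puts a mark at a crossing $(i,p)$ with $|i|\leqslant k(N_j+2)$ and $|p|\leqslant N_j+6kR$. The number of these crossings does not depend on $q$. Over each of them, $O(1/\varepsilon_j)$ points of $B_j$ are relevant to $t\in[0,1]$, and each point gives a mark for a set of $t$ of measure at most $2\varepsilon_{j+1}/r$. Thus each crossing is a mark for a set of $t$ of measure $O(\lambda)$.
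\end{proof}

Define the \emph{bundle} and the \emph{label} of a line $y$, and of its edges, to be
$$\lfloor y/k\rfloor\qquad\text{and}\qquad\dist(y,2k\Z)\in\{\tfrac12,\tfrac32,\ldots,k-\tfrac12\},$$
respectively. A line is determined by its bundle and its label.

\begin{lemma}\label{fold}
Let $t$ be $j$-good. On edges in $Q_j$, the map $\rho_{P_t}$ preserves labels and sends bundle $h$ into a single bundle $\Phi(h)$. We have $|\Phi(h)-\Phi(h-1)|\leqslant1$, and $\Phi(h)=\Phi(h-1)$ unless
\begin{equation}\label{apart}
\dist(h-\mu h+4\kappa t,\,2\Z)\leqslant5/8.
\end{equation}
\end{lemma}

\begin{proof}
The diamonds that have marks on a line $y$ of bundle $h$ are the $\Delta_{l,m}$ with $m\in\{h,h+1\}$. There is one for each $l$, and they come in the order of $l$. Let $\Delta_{l,m}$ be the last one lying to the left. An edge of the line $y$ in $Q_j$ goes to the edge $(y',y)$ that leads from this diamond to the next, so
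$$y'=k(l+1)-|y-km|.$$
Thus $\Phi(h)=l$. If $m$ is even, then both labels equal $|y-km|$. If $m$ is odd, then both equal $k-|y-km|$.

The bundles $h-1$ and $h$ share the diamonds with $m=h$. Let $\Delta_{l-1,h}$ now be the last of these that lies to the left, so that $l\equiv h\pmod2$. Both $\Phi(h-1)$ and $\Phi(h)$ belong to $\{l-1,l\}$. They differ only if $\Delta_{l,h-1}$ and $\Delta_{l,h+1}$ lie on different sides. The ideal positions of these two diamonds are $k(s\pm\mu)/\lambda$, where $s=l-\mu h+4\kappa t$. By \eqref{error}, this requires $|s|\leqslant|\mu|+1/8\leqslant5/8$.
\end{proof}

\begin{proposition}\label{count}
The parameters can be chosen so that $\mathcal C(F_0(t))$ has exactly $k$ curves for almost all $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{good}, we may require that the set of $t$ that are not $j$-good has measure at most $2^{-j-2}/(N_j+5)$. Then almost every $t\in[0,1]$ is $j$-good for all large $j$, and a set of positive measure is $j$-good for all $j$. Hence, for almost all $t$ and every edge $E$, the label of $E_j(t)$ is eventually constant. We call this value the \emph{final label} of $E$.

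Let $E,E'$ be $j$-small edges, and let $D_j(t)$ be the distance between the bundles of $E_j(t)$ and $E_j'(t)$. Both bundles are constant on each of at most $2N_j$ intervals. For $j$-good $t$, Lemma~\ref{fold} bounds $D_{j+1}(t)$ by the number of indices satisfying \eqref{apart} among $D_j(t)$ consecutive indices $h$. For each $h$, condition \eqref{apart} defines a set of period $1/(2\kappa)$ and density $5/8$. Therefore
$$\int_{j\text{-good}}D_{j+1}\,dt\leqslant\frac58\int_0^1D_j\,dt+O(N_j^2/\kappa).$$

For arbitrary $t$, suppose that an edge $(y,x)$ in $Q_j$ goes to $(y',y)$. Applying \eqref{error} to the marks on either side of $x$ gives $|y'-\mu y+4k\kappa t|\leqslant2k$, provided $\lambda N_j\leqslant1/8$. Hence $D_{j+1}\leqslant N_j+5$ everywhere. For large $q$ we obtain
$$\int_0^1D_{j+1}\,dt\leqslant\frac58\int_0^1D_j\,dt+2^{-j}.$$
So $\sum_j\int D_j\,dt<\infty$. Thus, for almost all $t$, the images of any two edges eventually lie in the same bundle.

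If two edges have the same final label, then for large $j$ their images lie on one line inside $Q_j$, and $Q_j$ is disjoint from $F_j(t)$. So the two edges lie on the same curve. Conversely, consecutive edges of a curve have equal or consecutive images. For large $j$ these lie in $Q_j$, hence on one line, so the final labels agree.

The curves therefore correspond to the final labels that occur. If $t$ is $j$-good for all $j$, then the $0$-small edges keep their labels, and all $k$ labels occur. The number of curves is invariant under $a(\Lambda)$, so it equals $k$ almost everywhere.
\end{proof}

\begin{proposition}\label{infinite}
For almost every $H$, the construction with $k=1$ can be modified so that $\mathcal C(F_0(t))$ has infinitely many curves for almost all $t$, and Lemma~\ref{minimal} still holds.
\end{proposition}

\begin{proof}
Before choosing $q$ we choose a small $\delta>0$. We replace the conditions on $\lambda$ and $\mu$ by
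$$0<\lambda<\delta/q,\qquad1-2\delta<\mu<1-\delta.$$
To see that this is possible, complete $e,v_j$ to a basis of $\Lambda$ by a vector $w$ with $\ell_j(w)=1$ and $\ell_{j-1}(w)=0$. Then $\mu\equiv q\,a(w)/\varepsilon_j\pmod1$. For almost every value of $a(e)/\varepsilon_j$, the first condition has infinitely many coprime solutions. For almost every value of $a(w)/\varepsilon_j$, the corresponding values of $\mu$ are dense modulo one, by Weyl's theorem. There are countably many bases and we may take $\delta$ rational, so only a null set of $H$ is excluded.

The error in \eqref{error} is now less than $\delta/(8\lambda)$, while consecutive ideal positions differ by more than $\delta/\lambda>q$. So Lemmas~\ref{net} and~\ref{minimal} remain true.

The diamonds are now single crossings. For $|i|\leqslant N_j+1$ we have
$$|\lambda P_t(i',i)-(i'-i)-4\kappa t|\leqslant3\delta(N_j+1),$$
and also $\lambda N_j<\delta$ for large $q$. Suppose that the distance from $4\kappa t$ to the odd integers exceeds $4\delta(N_j+1)$. Then $t$ is $j$-good, and the marks lying to the left are exactly those with $i'-i<-4\kappa t$. It follows that $\rho_{P_t}$ shifts the numbers of all lines in $Q_j$ by the same integer. For small $\delta$ and large $q$, this holds outside a set of $t$ of measure $2^{-j}$.

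For almost every $t$ it therefore holds for all $j\geqslant j_0(t)$. Fix such a $j$. Any $j$-small edges on distinct lines of level $j$ remain on distinct lines at all higher levels. They belong to distinct curves, since a finite piece of a curve is eventually mapped into one line. So there are at least $2j$ curves, for every large $j$.
\end{proof}

\subsection{Finalizing the proof of Theorem \ref{flexible}}
Use the coordinates $(Y,X,t)=(Tz_1,Tz_2,a(z))$ in $\R^3$. In these coordinates the standard action of $G$ is the action of level $0$.

The windows over a crossing $c$ have disjoint closures. Choose, $G$-equivariantly, smooth $1$-periodic functions $g_c(t)$ whose zeros are simple and are exactly the ends of these windows. Let $\psi$ be a radial bump function on the plane that equals $1$ near the origin and is supported in the disc of radius $1/4$. Put
$$f=\cos\pi Y+\cos\pi X+\tau\sum_c\psi\bigl((Y,X)-c\bigr)\,g_c(t).$$
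This function is even and $\Lambda$-periodic.

For small $\tau>0$, the only critical points of $f|_{\Pi_t}$ near its zero set are non-degenerate saddles at the crossings, with values $\tau g_c(t)$. So the zero set in $\Pi_t$ is a smoothing of the grid, determined by the signs of these values. We choose the signs of the $g_c$ so that it is $\mathcal C(F_0(t))$ whenever $t$ is not an end of a window. Zero is a regular value of $f$, and the planes $\Pi_t$ are tangent to the zero set exactly at the ends of the windows.

There are finitely many such points of tangency in $\mathbb T^3$. Let $\tilde f$ be a trigonometric polynomial that is $C^2$-close to $f$ and has the same value and differential at these points. It exists because trigonometric polynomials are dense and only finitely many linear conditions are imposed. By symmetrizing we make it even.

Near each crossing $c$, the function $\tilde f|_{\Pi_t}$ has a unique critical point. Its critical value, as a function of $t$, is $C^1$-close to $\tau g_c$ and vanishes at the zeros of $g_c$. So it has the same zeros, all simple, and the same signs. Hence $M=\{\tilde f=0\}$ is a regular surface whose sections have the same description.

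Both smoothings occur at every crossing, so $\widehat M$ is connected. There are $T^2/2=8k^2$ crossings modulo $\Lambda$, and each gives $2r=40$ saddles. Thus $\chi(M)=-320k^2$, and the genus is $160k^2+1$.

By Lemma~\ref{minimal}, every non-singular leaf passes along every edge at a dense set of heights, so $(M,H)$ is minimal. Propositions~\ref{count} and~\ref{infinite} give the values of $\nu(M,H)$. \qed

\begin{remark}
By Proposition~\ref{bound}, a typical plane in the examples with finite $k$ is divided into a chain of two one-ended regions and $k-1$ two-ended ones. So in higher genus, two-ended leaves can have positive measure while a typical section has finitely many components. For $k\geqslant3$, the proof of that proposition shows that the foliation on $M$ is not uniquely ergodic.
\end{remark}

\end{document}
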